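\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,mathrsfs}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Ls}{\mathscr{L}^2}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\pf}[1]{\noindent{\it #1.}\ }

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf Pathwise uniqueness for the Ray--Knight equation}
\smallskip
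\centerline{\Large\bf of a spectrally positive L\'evy process}

\bigskip\bigskip

{\narrower\narrower
\noindent{\bf Abstract.} The local times of a L\'evy process without negative jumps, read as a function of the level, satisfy a stochastic Volterra equation of the form
\[
X(t)=g(t)+\int_0^t\!\int_0^\infty\!\!\int_0^{X(s)}[W(t-s)-W(t-s-y)]\,\tilde N(ds,dy,dz),
\]
where $W$ is the scale function and $\tilde N$ is a compensated Poisson random measure.

Xu (2024) derived this equation for stable processes and proved uniqueness in law. He later obtained pathwise uniqueness for the analogous equation of a process with a Gaussian part. We prove pathwise uniqueness, strong existence and a comparison theorem for every spectrally positive process of unbounded variation that has no Gaussian part and does not drift to $+\infty$. This includes the $\alpha$-stable processes for all $1<\alpha<2$. A nonlinear drift and a nonlinear jump intensity are allowed.

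We also construct the driving Poisson measure from the L\'evy path and give a formula that recovers the local times from this measure.
\par}

\section{Introduction}

\subsection{Background and motivation}

Ray (1963) \cite{Ray} and Knight (1963) \cite{Knight} discovered that Brownian local times, taken at suitable stopping times, form a branching diffusion in the level variable. By Yamada and Watanabe (1971) \cite{YW}, the square-root equation of this diffusion has a pathwise unique strong solution. Hence one noise drives a whole ordered family of solutions, as in the flows of Dawson and Li (2012) \cite{DL}. A\"id\'ekon \textit{et al.} (2024) \cite{AHS} expressed the Ray--Knight theorems in this form, with a white noise read from the Brownian path.

When the underlying process jumps, its local times are no longer Markovian in the level; see Eisenbaum and Kaspi (1993) \cite{EK}. A branching structure survives if all jumps are positive. Lambert (2010) \cite{Lam} showed that, in the bounded variation case, the local times count the living individuals of a Crump--Mode--Jagers population. Local times of unbounded variation processes are scaling limits of such populations with heavy-tailed lifetimes; see Lambert and Simatos (2015) \cite{LS}.

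Throughout, $\xi$ is a L\'evy process with $\E\{e^{-\lambda(\xi_u-\xi_0)}\}=e^{u\Phi(\lambda)}$, where
\begin{equation}\label{Phi}
\Phi(\lambda)=b\lambda+\int_0^\infty(e^{-\lambda y}-1+\lambda y)\,\nu(dy),
\end{equation}
and
\begin{equation}\label{nu}
b\ge0,\qquad \int_0^\infty (y\wedge y^2)\,\nu(dy)<\infty,\qquad \int_0^1y\,\nu(dy)=\infty .
\end{equation}
These are exactly the spectrally positive processes of unbounded variation that have no Gaussian part and do not drift to $+\infty$. The function $\phi(\lambda):=\Phi(\lambda)/\lambda$ increases to infinity. The \textit{scale function} $W$ is continuous on $\R$, vanishes on $(-\infty,0]$, is strictly increasing and continuously differentiable on $(0,\infty)$, and satisfies
\[
\int_0^\infty e^{-\lambda t}W(t)\,dt=\frac1{\Phi(\lambda)},\qquad\lambda>0;
\]
see \cite[Sections 2 and 3]{KKR}. Put
\[
K_y(t):=W(t)-W(t-y),\qquad \bar\nu(y):=\nu((y,\infty)).
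\]

Xu (2024) \cite{Xu1} considered the stable case $\Phi(\lambda)=b\lambda+c\lambda^\alpha$ with $1<\alpha<2$. He stopped $\xi$ when its local time at zero exceeds $\zeta$, conditioned this time to be finite, and identified the local times at positive levels in law with the solution of
\begin{equation}\label{Xu}
X(t)=\int_0^\infty\!\!\int_0^\zeta K_y(t)\,N_0(dy,dz)
+\int_0^t\!\int_0^\infty\!\!\int_0^{X(s)}K_y(t-s)\,\tilde N(ds,dy,dz).
\end{equation}
Here $N_0$ and $N$ are independent Poisson random measures with intensities $\bar\nu(y)dydz$ and $ds\,\nu(dy)dz$. We have written the first term without compensation. The uniqueness proved in \cite{Xu1} is uniqueness in law, and it rests on duality. Xu (2024) \cite{Xu2} then treated processes with a Gaussian part, for which $W'$ is bounded, and obtained strong uniqueness and a comparison principle. Without a Gaussian part $W'$ is unbounded at the origin. As far as we know, pathwise uniqueness for \eqref{Xu} has remained open for every $\nu$ satisfying \eqref{nu}. The same Poisson term also appears in the rough volatility model of Horst \textit{et al.} (2024) \cite{HXZ}.

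The available theory of Volterra equations does not decide the question. Alfonsi and Szulda (2025) \cite{AS} allow jumps and non-Lipschitz coefficients, but their kernels are bounded. Mytnik and Salisbury (2015) \cite{MS} allow singular kernels for Brownian noise, but their H\"older condition excludes a variance proportional to the solution. For the rough Heston equation, which has such a variance and is the Brownian counterpart of \eqref{Xu}, pathwise uniqueness is in fact false. This was shown recently by Neuman (2026) \cite{Neu}, Huber (2026) \cite{Hub} and Xiong and Zheng (2026) \cite{XZ}. The stable local times are also rough, with critical H\"older index $(\alpha-1)/2<1/2$. We show that \eqref{Xu} is nevertheless pathwise unique.

The proof does not use duality, and it applies to the more general equation
\begin{equation}\label{main}
X(t)=g(t)+\int_0^tW'(t-s)G(X(s))\,ds
+\int_0^t\!\int_0^\infty\!\!\int_0^{H(X(s))}K_y(t-s)\,\tilde N(ds,dy,dz).
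\end{equation}
The functions $G:\R\to\R$ and $H:\R\to[0,\infty)$ are always subject to two conditions.

\smallskip
\noindent(C1) (Lipschitz drift) For some constant $c_0$ we have $|G(x)-G(x')|\le c_0|x-x'|$ for all $x,x'$.

\noindent(C2) (Monotone intensity) $0\le H(x)-H(x')\le x-x'$ whenever $x\ge x'$.
\smallskip

We work on a filtered probability space $(\Omega,\F,\F_t,\Pb)$ satisfying the usual conditions. It carries an $(\F_t)$-Poisson random measure $N$ on $(0,\infty)^3$ with intensity $ds\,\nu(dy)dz$. In \eqref{Xu}, $N_0$ is $\F_0$-measurable. Let $\Ls$ be the space of predictable processes $f$ with $\E\int_0^Tf(t)^2dt<\infty$ for all $T$. Processes that agree $dt\times\Pb$-a.e.\ are identified.

\begin{definition}\label{def}
A solution of \eqref{main} with input $g\in\Ls$ is a predictable process $X$ with locally integrable paths such that \eqref{main} holds $dt\times\Pb$-a.e.
\end{definition}

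No moment condition is imposed on $X$. By Lemma \ref{kappa} below, the stochastic integral in \eqref{main} is defined for almost every $t$.

\subsection{The main results and approaches}

\begin{theorem}\label{T1} (Pathwise uniqueness and strong existence)
Assume \eqref{nu}, (C1) and (C2). For every $g\in\Ls$, equation \eqref{main} has exactly one solution. It belongs to $\Ls$ and is predictable for the augmented filtration generated by $g$ and $N$.
\end{theorem}

\begin{theorem}\label{T2} (Comparison)
Under the same assumptions, let $X$ and $Y$ be the solutions with inputs $g_1$ and $g_2$. Suppose that $g_1-g_2=W'*A$, where $A$ is predictable and $W'*|A|\in\Ls$. Then for every $q>0$ with $\phi(q)>c_0$,
\begin{equation}\label{contr}
\E\int_0^\infty e^{-qt}(X(t)-Y(t))^+dt\le\frac1{\phi(q)-c_0}\,\E\int_0^\infty e^{-qt}A(t)^+dt .
\end{equation}
In particular, $A\le0$ implies $X\le Y$.
\end{theorem}

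\begin{corollary}\label{C}
Assume \eqref{nu}. For each $\zeta\ge0$, equation \eqref{Xu} has a pathwise unique nonnegative solution $X^\zeta$. It is a strong solution, and $X^\zeta\le X^{\zeta'}$ for $\zeta\le\zeta'$.
\end{corollary}

The last theorem concerns the L\'evy process itself. Start $\xi$ at $x>0$ and let $\tau$ be its hitting time of zero. We use the following version of the local times:
\begin{equation}\label{lt}
\ell(u,s):=\limsup_{j\to\infty}\,j\int_0^u1_{\{s-1/j<\xi_v\le s\}}dv,\qquad L(s):=\ell(\tau,s).
\end{equation}
Record each jump by its starting level, its size, and the local time spent so far at that level. Then fill the region above the graph of $L$ with an independent Poisson random measure $N'$ of intensity $ds\,\nu(dy)dz$:
\begin{equation}\label{N}
N:=\sum_{u\le\tau:\,\Delta\xi_u>0}\delta_{(\xi_{u-},\,\Delta\xi_u,\,\ell(u,\xi_{u-}))}+1_{\{z>L(s)\}}N'(ds,dy,dz).
\end{equation}
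Let $d_n:=b+\int_{(1/n,\infty)}y\,\nu(dy)$, which is positive for large $n$. Define an integer-valued process $Z_n$ from $N$, one atom at a time, by
\begin{equation}\label{Zn}
Z_n(t)=1_{(0,x]}(t)+N\big(\{(s,y,z):\ y>1/n,\ s<t\le s+y,\ z\le Z_n(s)/d_n\}\big).
\end{equation}

\begin{theorem}\label{T3} (Strong Ray--Knight theorem)
Assume \eqref{nu}. The measure \eqref{N} is a Poisson random measure with intensity $ds\,\nu(dy)dz$. The process $L$ is the strong solution of \eqref{main} driven by this measure, with $g=K_x$, $G=0$ and $H(v)=v^+$. Moreover, for every $T>0$,
\[
\lim_{n\to\infty}\E\int_0^T|Z_n(t)/d_n-L(t)|\,dt=0 .
\]
\end{theorem}

\begin{remark}\rm
(i) Two right-continuous solutions with the same input are indistinguishable. In particular, the continuous solution found in \cite{Xu1} is a function of $(N_0,N)$ for all $1<\alpha<2$.

(ii) No scaling or regular variation of $\nu$ is assumed, and no path regularity of the solutions is used.

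(iii) Theorem \ref{T3} says that $N$ alone tells which of its atoms are jumps of $\xi$ and which come from $N'$.
\end{remark}

Our starting point is an idea of Yang and Zhou (2017) \cite{YZ}, who proved pathwise uniqueness for heat equations driven by stable noise without negative jumps. They run the Yamada--Watanabe argument on a mollified difference of two solutions. Since the coefficient is nondecreasing and the jumps are positive, each jump has the sign of the difference at the place where it occurs. A jump can therefore do harm only where the difference and its mollification disagree in sign or are both very small. On that set the difference is bounded by its oscillation over the mollifying window, which they estimate by H\"older continuity. They credit part of this argument to Mytnik and Perkins (2011) \cite{MP}. For ordinary equations with monotone jumps, see Fu and Li (2010) \cite{FL} and Li and Mytnik (2011) \cite{LM}.

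Let $U=X-Y$ be the difference of two solutions of \eqref{main} with the same input, and take $G=0$ for the moment. Our mollification of $U(t)$ is its forecast $F(t)=\E\{U(t)|\F_{t-\eps}\}$. Think of an atom $(s,y,z)$ of $N$ as an individual born at time $s$ with lifetime $y$. Condition (C2) lets us write $F=P-Q$, where $P,Q\ge0$ are the contributions from the past times at which $U>0$ and $U<0$. With $w=W(\eps)$, and with $\la\cdot\ra$ denoting a discounted integral over $\Omega\times[0,T]$, the sign argument gives
\begin{equation}\label{outline}
cw\la U^+\ra+\la P\wedge Q\ra\le\la S\ra,\qquad S:=U^+1_{\{F\le0\}}+U^-1_{\{F>0\}} .
\end{equation}
As in \cite{YZ}, the only error is the sign mismatch $S$. We need $\la S\ra=o(w)$.

At this point regularity is not enough, because the oscillation $U-F$ has order $\sqrt w$. We use instead the identity
\[
\kappa*W=W^2,\qquad\text{where }\ \kappa(t):=\int_0^\infty K_y(t)^2\,\nu(dy).
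\]
It bounds the conditional variance of $U-F$ by $2w(P+Q)=2w|F|+4w(P\wedge Q)$, up to a term controlled by $S$. By \eqref{outline}, $P\wedge Q$ is also controlled by $S$. The estimates close and give $\la S\ra=O(w)$. Finally, a contribution of exact order $w$ requires $|U|$ to spend time in a small range of values determined by $w$. As in the original argument of \cite{YW}, this cannot happen for many disjoint ranges at once.

\subsection{Comments on the main results}

Equation \eqref{Xu} is borderline for every $\nu$: the variance created in a window of length $\eps$ and the gain in \eqref{outline} are both measured by $W(\eps)$. For the heat equation with Gaussian white noise the borderline H\"older exponent is $3/4$, a case recently treated by Li \textit{et al.} (2026) \cite{LXY}. We use no result from that work. For nonlinear $G$ or $H$ the duality of \cite{Xu1} is not available, and even the uniqueness in law implied by Theorem \ref{T1} appears to be new.

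Section 2 collects identities for the kernels and a priori bounds. Section 3 proves Theorems \ref{T1} and \ref{T2} and Corollary \ref{C}, and Section 4 proves Theorem \ref{T3}. The kernel identities are verified in Section 5.

\medskip
{\bf Notation:} All functions and processes vanish on $(-\infty,0]$ unless stated otherwise, and $\F_t:=\F_0$ for $t<0$. We write $*$ for convolution and $\hat k$ for the Laplace transform of $k$, and we put $K_\infty:=W$. Stochastic integrals and conditional expectations that depend on parameters are taken in jointly measurable versions. For fixed $T,q>0$ let
\[
\la f\ra:=\E\int_0^Te^{-qt}f(t)\,dt,\qquad \|f\|:=\la f^2\ra^{1/2}.
\]
Then $\la1\ra\le T$. For $f\ge0$, $r\ge0$ and a deterministic $k\ge0$,
\begin{equation}\label{young}
\la f(\cdot-r)\ra\le e^{-qr}\la f\ra,\qquad \la k*f\ra\le\hat k(q)\la f\ra,\qquad \|k*f\|\le\hat k(q/2)\|f\| .
\end{equation}
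Constants $C$ may depend on $\Phi,G,H,T,q$ and may differ between occurrences.

\section{Properties of the kernels and of the solution}

The first lemma allows us to restart the equation at an intermediate time. For $r,u>0$ put
\begin{equation}\label{kdef}
k_r(u):=\int_0^\infty K_{(y-u)^+}(r)\,\nu(dy).
\end{equation}
This is the classical overshoot density at level $r$ for the subordinator with Laplace exponent $\phi$.

\begin{lemma}\label{restart}
For every $r>0$ we have $\int_0^\infty k_r(u)du\le1$ and
\begin{gather}
bW(r)+\int_0^\infty K_y(r)\bar\nu(y)\,dy=1,\label{one}\\
W'(r+u)=k_r*W'(u)\quad\text{for a.e. }u>0,\label{Wr}\\
K_y(r+u)=k_r*K_y(u)+K_{(y-u)^+}(r),\qquad u\ge0,\ y>0,\label{Kr}\\
e^{-qr}\hat k_r(q)=1-\phi(q)\int_0^re^{-qs}W'(s)\,ds,\qquad q>0.\label{khat}
\end{gather}
\end{lemma}

The second lemma concerns the variance kernel $\kappa(t)=\int_0^\infty K_y(t)^2\nu(dy)$. Its first assertion is an analytic form of the fact that the total local time at a point is exponentially distributed once the point is hit.

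\begin{lemma}\label{kappa}
We have $\kappa*W=W^2$. Consequently, for $\eps>0$ and $h\in[0,\infty]$,
\begin{equation}\label{harnack}
\int_0^\eps\kappa(\eps-r)K_h(r)\,dr\le2W(\eps)K_h(\eps),\qquad \int_0^\eps\kappa(r)\,dr\le2W(\eps).
\end{equation}
\end{lemma}

Both lemmas are proved in Section 5. For $X\in\Ls$, let $\Tc X(t)$ denote the sum of the two integrals in \eqref{main}, so that the equation reads $X=g+\Tc X$. Being measurable and adapted, $\Tc X$ agrees a.e.\ with a predictable process. Define
\[
\omega(r):=\sup_{0\le h\le r}\Big\{\int_0^T|W'(t)-W'(t-h)|dt
+\Big(\int_0^T\!\!\int_0^\infty|K_y(t)-K_y(t-h)|^2\nu(dy)dt\Big)^{1/2}\Big\}.
\]
Since $W'$ and $\kappa$ are locally integrable, continuity of translations in $L^1$ and $L^2$ gives $\omega(r)\to0$ as $r\to0$.

\begin{lemma}\label{apriori}
(i) For $X,Y\in\Ls$ and $r>0$,
\begin{gather}
\|\Tc X\|\le C+C\|X\|^{1/2}+c_0\phi(q/2)^{-1}\|X\|,\label{T-a}\\
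\la|\Tc X-\Tc Y|\ra\le C\la|X-Y|\ra+C\la|X-Y|\ra^{1/2},\label{T-b}\\
\|\Tc X-\Tc X(\cdot-r)\|\le C\omega(r)(1+\|X\|).\label{T-c}
\end{gather}
(ii) Every solution $X$ with input $g\in\Ls$ belongs to $\Ls$ and satisfies $\|X\|\le C(1+\|g\|)$.
\end{lemma}

\pf{Proof} (i) The stochastic integral in $\Tc X(t)$ has second moment $\kappa*\E\{H(X)\}(t)$. The one in $\Tc X(t)-\Tc Y(t)$ has second moment $\kappa*\E|H(X)-H(Y)|(t)$. Thus \eqref{T-a} and \eqref{T-b} follow from \eqref{young}, \eqref{harnack}, (C1) and (C2). The same computation with the increments of the kernels gives \eqref{T-c}.

(ii) Different values of $q$ give equivalent norms, so we may assume $\phi(q/2)\ge2c_0$. Let $\rho_j:=\inf\{t:\int_0^t|X(s)|ds\ge j\}$ and $X_j:=X1_{(0,\rho_j]}$. Let $I_j$ be the stochastic integral in \eqref{main} with its integrand multiplied by $1_{\{s\le\rho_j\}}$. Then $\|I_j\|^2\le C(1+\la|X_j|\ra)<\infty$ and
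\[
|X_j|\le f_j+c_0W'*|X_j|,\qquad f_j:=|g|+|G(0)|W+|I_j| .
\]
By \eqref{young}, convolution with $c_0W'$ has norm at most $1/2$ for both $\la|\cdot|\ra$ and $\|\cdot\|$. Since $\la|X_j|\ra<\infty$, we can iterate the inequality and obtain $\|X_j\|\le2\|f_j\|<\infty$. Hence $\|X_j\|\le2\|g\|+C+C\|X_j\|^{1/2}$. Solve for $\|X_j\|$ and let $j\to\infty$. \qed

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

\subsection{The proofs}

Both theorems follow from one stability estimate.

\begin{proposition}\label{stab}
Fix $T,q,\varrho>0$. For each $\eta>0$ there is $\delta>0$ with the following property. Let $X$ and $Y$ be solutions with inputs $g_1$ and $g_2$, where $g_1-g_2=W'*A+e$ for some $A,e\in\Ls$. If $\|X\|,\|Y\|,\|A\|\le\varrho$ and $\|e\|\le\delta$, then
\[
(\phi(q)-c_0)\la(X-Y)^+\ra\le\la A^+\ra+\eta .
\]
\end{proposition}

In the proof of this proposition and in Lemmas \ref{dec}--\ref{small}, constants may also depend on $\varrho$. Put
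\[
U:=X-Y,\qquad V:=H(X)-H(Y),\qquad R:=A+G(X)-G(Y),
\]
and $\chi(s,z):=1_{\{z\le H(X(s))\}}-1_{\{z\le H(Y(s))\}}$. Then $\|U\|+\|V\|+\|R\|\le C$ and
\begin{equation}\label{U}
U(t)=e(t)+W'*R(t)+\int_0^t\!\int_0^\infty\!\!\int_0^\infty K_y(t-s)\chi(s,z)\,\tilde N(ds,dy,dz).
\end{equation}
Condition (C2) aligns the signs of $\chi$, $V$ and $U$:
\begin{equation}\label{sign}
\int_0^\infty\chi^\pm(s,z)\,dz=V^\pm(s)\le U^\pm(s).
\end{equation}

For $r>0$ and $t_0=t-r$ define
\begin{align}
P_r(t)&:=k_r*(U^+-V^+)(t_0)+\int_0^{t_0}\!\!\int_0^\infty\!\!\int_0^\infty K_{(s+y-t_0)^+}(r)\,\chi^+(s,z)\,N(ds,dy,dz),\label{P}\\
M_r(t)&:=\int_{t_0}^t\int_0^\infty\!\!\int_0^\infty K_y(t-s)\chi(s,z)\,\tilde N(ds,dy,dz),\notag\\
B_r(t)&:=\int_0^rW'(h)R(t-h)\,dh+e(t)-k_r*e(t_0).\notag
\end{align}
The Poisson integrals extend only over $s>0$, so $P_r(t)=0$ for $t\le r$. Define $Q_r$ as $P_r$, with $U^-,V^-,\chi^-$ in place of $U^+,V^+,\chi^+$. By \eqref{sign}, $P_r(t)$ and $Q_r(t)$ are nonnegative, and they are $\F_{t-r}$-measurable. Also $\E\{M_r(t)|\F_{t-r}\}=0$. Set
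\[
F_r:=P_r-Q_r,\qquad S_r:=U^+1_{\{F_r\le0\}}+U^-1_{\{F_r>0\}} .
\]

In the next four lemmas we fix $\eps\in(0,1]$, write
\[
w:=W(\eps),\qquad w_q:=\int_0^\eps e^{-qh}W'(h)\,dh\in[e^{-q}w,w],
\]
and assume that $\|e\|\le w\le1$. The subscript $r$ is dropped when $r=\eps$. The constants do not depend on $\eps$.

\begin{lemma}\label{dec}
For $0<r\le\eps$ we have $U=F_r+M_r+B_r$, with $\|B_r\|\le Cw$ and $\la M_r^4\ra\le Cw^2$.
\end{lemma}

\begin{lemma}\label{bal}
We have
\[
\phi(q)w_q\la U^+\ra+\la P\wedge Q\ra\le\la S\ra+\la1_{\{F>0\}}B\ra .
\]
\end{lemma}

\begin{lemma}\label{var}
Let $v(t):=\E\{M(t)^2|\F_{t-\eps}\}$. There is a process $\Xi\ge0$ such that
\begin{equation}\label{v}
v\le2w|F|+w\Xi,\qquad\la\Xi\ra\le Cw .
\end{equation}
Moreover, for each Borel set $D\subset\R$,
\begin{equation}\label{ui}
\la S1_{\{F\in D\}}\ra\le Cw\la1_{\{F\in D\}}\ra^{1/2}.
\end{equation}
\end{lemma}

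\begin{lemma}\label{small}
Let $m\ge2$ and $p:=\la1_{\{w/m<|U|\le2w^{1/4}\}}\ra$. Then, with $C$ independent of $m$,
\[
\la S\ra\le Cw\big(m^{-1/2}+mp^{1/2}+m^2w^{1/4}\big).
\]
\end{lemma}

We derive the main results from these lemmas first and prove the lemmas afterwards.

\medskip
\pf{Proof of Proposition \ref{stab}}
{\bf Step 1.} We choose the window. Fix an integer $m\ge2$ and define
\[
w^{(1)}:=m^{-12}\wedge W(1/m),\qquad w^{(j+1)}:=\big(w^{(j)}/(2m)\big)^4,\qquad \delta:=w^{(m^4)}/m .
\]
These numbers do not depend on $X$ and $Y$. The intervals $(w^{(j)}/m,\,2(w^{(j)})^{1/4}]$ are disjoint. Hence for some $j\le m^4$ the number $p$ of Lemma \ref{small} with $w=w^{(j)}$ is at most $Tm^{-4}$. Take this $w$, and let $\eps\le1/m$ satisfy $W(\eps)=w$. If $\|e\|\le\delta$, then $\|e\|\le w/m$, and Lemma \ref{small} gives
\begin{equation}\label{S-final}
\la S\ra\le Cwm^{-1/2}.
\end{equation}

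{\bf Step 2.} We estimate the drift. For $0<h\le\eps$, condition (C1) gives
\[
1_{\{F(t)>0\}}R(t-h)\le A^+(t-h)+c_0U^+(t-h)+c_0|U(t-h)-F(t)|,
\]
because $U^-(t-h)\le|U(t-h)-F(t)|$ when $F(t)>0$. Since $U=e+W'*A+\Tc X-\Tc Y$, it follows from \eqref{T-c} and Lemma \ref{dec} that
\[
\la|U(\cdot-h)-F|\ra\le\la|U(\cdot-h)-U|\ra+\la|M|\ra+\la|B|\ra\le C\big(\omega(\eps)+w^{1/2}\big).
\]
Integrate against $W'(h)dh$ and use \eqref{young}. The terms of $B$ that contain $e$ contribute at most $Cw/m$, so
\begin{equation}\label{B-final}
\la1_{\{F>0\}}B\ra\le w_q\big(\la A^+\ra+c_0\la U^+\ra\big)+Cw\big(\omega(1/m)+m^{-1}\big).
\end{equation}
Insert \eqref{S-final} and \eqref{B-final} in Lemma \ref{bal} and divide by $w_q$. This gives
\[
(\phi(q)-c_0)\la U^+\ra\le\la A^+\ra+C\big(m^{-1/2}+\omega(1/m)\big).
\]
It remains to choose $m$ so that the last term is at most $\eta$. \qed

\pf{Proof of Theorem \ref{T1}}
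Fix $q$ with $\phi(q/2)>2c_0$, and let $T$ be arbitrary. Two solutions with the same input belong to $\Ls$ by Lemma \ref{apriori}. Proposition \ref{stab} with $A=e=0$, applied in both orders, shows that they coincide.

For existence we work in the augmented filtration generated by $g$ and $N$. The delayed equation
\[
X_n(t)=g(t)+\Tc X_n(t-1/n)
\]
defines $X_n\in\Ls$ successively on intervals of length $1/n$. By \eqref{T-a} we have $\sup_n\|X_n\|<\infty$. Now $X_n$ solves \eqref{main} with input $g+e_n$, where $e_n:=\Tc X_n(\cdot-1/n)-\Tc X_n$, and $\|e_n\|\to0$ by \eqref{T-c}. Proposition \ref{stab} with $A=0$ shows that $(X_n)$ is Cauchy for $\la|\cdot|\ra$, for every $T$. Its limit $X$ belongs to $\Ls$ by Fatou's lemma, and $X=g+\Tc X$ by \eqref{T-b}. \qed

\pf{Proof of Theorem \ref{T2}}
Let $A_j:=A1_{\{|A|\le j\}}$, and let $X_j$ be the solution with input $g_2+W'*A_j$. Proposition \ref{stab} with $e=0$ gives
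\[
(\phi(q)-c_0)\la(X_j-Y)^+\ra\le\la A^+\ra .
\]
By dominated convergence, $\|W'*(A-A_j)\|\to0$. Hence $\sup_j\|X_j\|<\infty$ by Lemma \ref{apriori}, and $\la|X_j-X|\ra\to0$ by Proposition \ref{stab}, this time with the whole difference of inputs placed in $e$. Let $j\to\infty$ and then $T\to\infty$. \qed

\pf{Proof of Corollary \ref{C}}
The first term of \eqref{Xu} equals $W'*A_\zeta$, where $A_\zeta(t):=N_0([t,\infty)\times(0,\zeta])$. By \eqref{one}, its mean is at most $\zeta$ and its variance is at most $\zeta W(t)$, so it belongs to $\Ls$. Apply Theorem \ref{T1} with $G=0$ and $H(v)=v^+$. Since $A_\zeta$ increases with $\zeta$, Theorem \ref{T2} gives $0=X^0\le X^\zeta\le X^{\zeta'}$. \qed

We turn to the four lemmas.

\medskip
\pf{Proof of Lemma \ref{dec}}
Split both integrals in \eqref{U} at $t_0=t-r$. Consider the parts with $s\le t_0$. By \eqref{Wr} and \eqref{Kr} with $u=t_0-s$, their sum is
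\[
k_r*(U-e)(t_0)+\int_0^{t_0}\!\!\int_0^\infty\!\!\int_0^\infty K_{(s+y-t_0)^+}(r)\,\chi(s,z)\,\tilde N(ds,dy,dz).
\]
Here we used the stochastic Fubini theorem, which applies because $k_r*\kappa*\E|V|$ is finite almost everywhere. By \eqref{kdef} and \eqref{sign}, the last integral converges absolutely for almost every $t_0$, and its compensator is $k_r*V(t_0)$. So the sum equals $F_r(t)-k_r*e(t_0)$. Adding $e(t)$ and the parts with $s>t_0$ gives the decomposition.

By \eqref{young}, $\|B_r\|\le w\|R\|+2\|e\|\le Cw$. For fixed $t$, the variable $M_r(t)$ is the terminal value of a martingale whose jumps are bounded by $w$ and whose predictable quadratic variation is $(\kappa1_{(0,r]})*|V|(t)$. The Burkholder--Rosenthal inequality and \eqref{harnack} give
\[
\la M_r^4\ra\le C\big\|(\kappa1_{(0,r]})*|V|\big\|^2+Cw^4\le Cw^2,
\]
as claimed. \qed

\pf{Proof of Lemma \ref{bal}}
By the definition of $S_r$ and Lemma \ref{dec},
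\[
U^+=S_r+1_{\{F_r>0\}}U=S_r+F_r^++1_{\{F_r>0\}}(M_r+B_r).
\]
The term with $M_r$ has mean zero, so
\begin{equation}\label{id}
\la U^+\ra=\la S_r\ra+\la F_r^+\ra+\la1_{\{F_r>0\}}B_r\ra,\qquad 0<r\le\eps .
\end{equation}
Take $r=\eps$ and note that $F^+=P-P\wedge Q$. By \eqref{kdef}, \eqref{sign} and \eqref{P},
\[
\E\{P(t)\}=k_\eps*\E\{U^+\}(t-\eps).
\]
Thus $\la P\ra\le(1-\phi(q)w_q)\la U^+\ra$ by \eqref{young} and \eqref{khat}. Substituting this in \eqref{id} proves the lemma. \qed

\pf{Proof of Lemma \ref{var}}
{\bf Step 1.} We compare different windows. For $r\le\eps$, Lemma \ref{dec} gives
\[
F(t)=\E\{F_r(t)+B_r(t)-B(t)\,|\,\F_{t-\eps}\}.
\]
By Jensen's inequality, $\la F^+\ra\le\la F_r^+\ra+Cw$. Then \eqref{id} yields
\begin{equation}\label{mono}
\la S_r\ra\le\la S\ra+Cw,\qquad0<r\le\eps .
\end{equation}

{\bf Step 2.} We bound the variance in terms of the mismatch. Let $\sigma_r:=1_{\{F_r>0\}}-1_{\{F_r\le0\}}$. Then $|U|=2S_r+\sigma_rU$, and therefore
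\begin{equation}\label{abs}
\E\{|U(t)|\,|\,\F_{t-r}\}=|F_r(t)|+\E\{(2S_r+\sigma_rB_r)(t)\,|\,\F_{t-r}\}.
\end{equation}
Put $t_0=t-\eps$. Since $|V|\le|U|$, we get for almost every $t$ that
\begin{align*}
v(t)&=\int_0^\eps\kappa(\eps-r)\,\E\{|V(t_0+r)|\,|\,\F_{t_0}\}\,dr\\
&\le\int_0^\eps\kappa(\eps-r)\Big[(P_r+Q_r)(t_0+r)+\E\{(2S_r+|B_r|)(t_0+r)\,|\,\F_{t_0}\}\Big]dr .
\end{align*}
By \eqref{kdef} and \eqref{P}, we can write $(P_r+Q_r)(t_0+r)=\int K_h(r)\,\pi(dh)$ for a nonnegative random measure $\pi$ that depends on $t_0$ but not on $r$. So the first inequality of \eqref{harnack} gives
\[
\int_0^\eps\kappa(\eps-r)(P_r+Q_r)(t_0+r)\,dr\le2w(P+Q)(t)=2w|F(t)|+4w(P\wedge Q)(t).
\]
Hence $v\le2w|F|+w\Xi$ with
\[
\Xi(t):=4(P\wedge Q)(t)+\frac1w\int_0^\eps\kappa(\eps-r)\,\E\{(2S_r+|B_r|)(t-\eps+r)\,|\,\F_{t-\eps}\}\,dr .
\]
Lemma \ref{bal} gives $\la P\wedge Q\ra\le\la S\ra+Cw$. Using also \eqref{young}, \eqref{mono} and the second inequality of \eqref{harnack}, we find
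\begin{equation}\label{Xi}
\la\Xi\ra\le8\la S\ra+Cw<\infty .
\end{equation}

{\bf Step 3.} We bound the mismatch in terms of the variance. By Step 2,
\[
\E\{|F(t)+M(t)|\,|\,\F_{t-\eps}\}\le\big(F(t)^2+v(t)\big)^{1/2}\le|F(t)|+w+\big(w\Xi(t)\big)^{1/2}.
\]
Since $|U|\le|F+M|+|B|$, comparison with \eqref{abs} gives
\begin{equation}\label{gap}
2\E\{S(t)\,|\,\F_{t-\eps}\}\le w+\big(w\Xi(t)\big)^{1/2}+2\E\{|B(t)|\,|\,\F_{t-\eps}\}.
\end{equation}
Together with \eqref{Xi}, this yields $\la\Xi\ra\le Cw+4(Tw\la\Xi\ra)^{1/2}$, and so $\la\Xi\ra\le Cw$. The right side of \eqref{gap} therefore has norm $\|\cdot\|$ at most $Cw$. Since $F(t)$ is $\F_{t-\eps}$-measurable, \eqref{ui} follows from the Cauchy--Schwarz inequality. \qed

\pf{Proof of Lemma \ref{small}}
Put $a:=w^{1/4}$. We treat three ranges of $|F|$.

{\bf Step 1.} Let $\Omega_1:=\{|F|>a\}$. If $S\neq0$, then $UF\le0$, so $|M+B|=|U|+|F|$. Hence on $\Omega_1$,
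\[
S\le|M+B|1_{\{|M+B|>a\}}\le16a^{-3}M^4+4a^{-1}B^2 .
\]
By Lemma \ref{dec}, $\la S1_{\Omega_1}\ra\le Cw^{5/4}$.

{\bf Step 2.} Let $\Omega_2:=\{mw<|F|\le a\}$. On this set, either $|M+B|>|F|/2$ or $w/m<|U|\le2a$. By Chebyshev's inequality, Lemma \ref{dec} and \eqref{v},
\[
\la1_{\Omega_2}\ra\le p+8\big\la1_{\Omega_2}F^{-2}(v+B^2)\big\ra
\le p+\frac{16T}m+\frac{8(w\la\Xi\ra+\|B\|^2)}{m^2w^2}\le p+\frac Cm .
\]
So \eqref{ui} gives $\la S1_{\Omega_2}\ra\le Cw(p^{1/2}+m^{-1/2})$.

{\bf Step 3.} Let $\Omega_3:=\{|F|\le mw\}$. By Lemma \ref{dec} and \eqref{v},
\[
\la U^21_{\Omega_3}\ra\le3\la(F^2+v+B^2)1_{\Omega_3}\ra\le Cm^2w^2 .
\]
Use $S\le|U|$ and separate the cases $|U|\le w/m$, $w/m<|U|\le2a$ and $|U|>2a$. With the Cauchy--Schwarz inequality in the second case and $|U|\le U^2/a$ in the third, we get
\[
\la S1_{\Omega_3}\ra\le Tw/m+Cmwp^{1/2}+Cm^2w^2/a .
\]
The three sets cover $\Omega\times[0,T]$, so adding the estimates proves the lemma. \qed

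\subsection{A remark on the proof}

One can see why the argument does not apply to the rough Heston equation. Suppose that $W'(t)\asymp t^{\alpha-2}$ with $3/2<\alpha<2$, and replace the Poisson term by $\int_0^tW'(t-s)\sqrt{X(s)}\,d\beta_s$ for a Brownian motion $\beta$. Then $\kappa$ becomes $(W')^2$. Its integral over $(0,\eps)$ has order $\eps^{2\alpha-3}$, which is much larger than $W(\eps)\asymp\eps^{\alpha-1}$. So \eqref{harnack} fails, in agreement with \cite{Hub,Neu,XZ}.

Both inequalities in (C2) are used in \eqref{sign} to make $P_r$ and $Q_r$ nonnegative. The Ray--Knight equation has exactly the largest Lipschitz constant that this permits, namely one. We do not know whether pathwise uniqueness holds for nondecreasing $H$ with a larger Lipschitz constant.

\section{Proof of Theorem \ref{T3}}

We use a standard fact about L\'evy processes of unbounded variation without negative jumps \cite[Chapters V and VII]{Ber}. Their occupation measures have jointly measurable densities which, for almost every level, are continuous in time. By Lebesgue's differentiation theorem and monotonicity in $u$, formula \eqref{lt} gives such a version. It is predictable in $u$ and nondecreasing in $u$ for every $s$. Since $b\ge0$, we have $\tau<\infty$ almost surely. The occupation formula and the substitution $z=\ell(u,s)$ give
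\begin{equation}\label{occ}
\int_0^\tau f\big(\xi_{u-},\ell(u,\xi_{u-})\big)\,du=\int_0^\infty ds\int_0^{L(s)}f(s,z)\,dz
\end{equation}
for Borel $f\ge0$. Let $J(du,dy)$ be the jump measure of $\xi$, whose intensity is $du\,\nu(dy)$. By \eqref{occ} and the compensation formula, the marks $\ell(u,\xi_{u-})$ in \eqref{N} almost surely lie in $(0,\infty)$.

Let $\mathscr G_t$ be generated by the restriction of $N$ to $\{s\le t\}$ and by the restriction to $(0,t]$ of the occupation measure of $\xi$ up to time $\tau$. By \eqref{lt}, $L$ is $(\mathscr G_t)$-predictable.

\medskip
{\bf Step 1.} We show that $N$ is a $(\mathscr G_t)$-Poisson random measure. Fix $0\le t<a<a'$ and a bounded Borel function $f\ge0$ with compact support in $(a',\infty)\times(0,\infty)^2$. Let $\theta_0:=0$ and
\[
\rho_j:=\inf\{u\ge\theta_{j-1}:\xi_u>a'\},\qquad\theta_j:=\inf\{u>\rho_j:\xi_u=a\}.
\]
These times cut the path before $\tau$ into finitely many pieces. Call the pieces on $[\theta_{j-1},\rho_j\wedge\tau]$ \textit{lower} and those on $[\rho_j,\theta_j]$ \textit{upper}, each being shifted to start at time zero. Let $\mathscr H$ be generated by the lower pieces and by the restriction of $N'$ to $\{s\le t\}$. The upper pieces stay in $[a,\infty)$, so $\mathscr G_t\subset\mathscr H$.

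Every upper piece ends at the same point $a$. By the strong Markov property, given $\mathscr H$ the upper pieces are independent copies of $\xi$, started at the points $\xi_{\rho_j}$ and stopped at $a$. All jumps from levels above $a'$ occur in upper pieces, and all local time at such levels is accumulated there. Write $f_u(y):=f(\xi_{u-},y,\ell(u,\xi_{u-}))$ and consider
\[
\mathcal M_u:=\exp\Big\{-\int_0^{u}\!\!\int_0^\infty f_v(y)\,J(dv,dy)+\int_0^{u}\!dv\int_0^\infty(1-e^{-f_v(y)})\,\nu(dy)\Big\},\qquad u\le\tau .
\]
By \eqref{occ}, $\mathcal M$ is bounded by $e^{\gamma}$, where $\gamma:=\iiint(1-e^{-f})\,ds\,\nu(dy)dz<\infty$. It is constant on the lower pieces. Along each upper piece it is an exponential martingale, given $\mathscr H$ and the earlier upper pieces. Hence $\E\{\mathcal M_\tau|\mathscr H\}=1$. Now integrate out the part of $N'$ on $\{s>t\}$ and use \eqref{occ} once more. This gives
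\[
\E\{e^{-N(f)}|\mathscr H\}=e^{-\gamma}\,\E\{\mathcal M_\tau|\mathscr H\}=e^{-\gamma}.
\]
Since $a'>t$ is arbitrary, the restriction of $N$ to $\{s>t\}$ is Poisson with the stated intensity and is independent of $\mathscr G_t$. This remains true for the usual augmentation of $(\mathscr G_t)$, which we take as $(\F_t)$.

\medskip
{\bf Step 2.} We show that $L$ solves the equation. Take a nonnegative $f\in C_c^\infty(0,\infty)$ and put $h(v):=\int_0^\infty f(t)K_v(t)dt$ for $v\ge0$. The function $h$ is smooth, vanishes at zero and is constant beyond the support of $f$. Moreover,
\[
h(v+y)-h(v)=\int_0^\infty f(t)K_y(t-v)\,dt .
\]
Up to a constant, $h(v)=-(W*\check f)(-v)$ with $\check f(t)=f(-t)$. So by \eqref{AW} below, the generator of $\xi$ maps $h$ to $-f$. It\^o's formula gives
\begin{equation}\label{ito}
\int_0^\infty f(t)L(t)\,dt=h(x)+\int_0^\tau\!\!\int_0^\infty[h(\xi_{u-}+y)-h(\xi_{u-})]\,\tilde J(du,dy).
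\end{equation}
Since $h$ is bounded, optional stopping also gives $\E\int_0^\infty f(t)L(t)dt=h(x)$. Thus $\E\{L(t)\}=K_x(t)$ for almost every $t$, and the integral in \eqref{ito} is square integrable.

The atoms of $N$ with $z\le L(s)$ are exactly the jumps of $\xi$. By \eqref{occ}, the integral in \eqref{ito} equals
\[
\int_0^\infty\!\!\int_0^\infty\!\!\int_0^{L(s)}[h(s+y)-h(s)]\,\tilde N(ds,dy,dz).
\]
Indeed, the two integrals agree pathwise when restricted to $y>1/n$, and each is the $L^2$ limit of its restrictions. Apply the stochastic Fubini theorem and let $f$ run through a countable separating family. It follows that $L$ solves \eqref{main} with the stated data. By Theorem \ref{T1} it is the strong solution.

\medskip
{\bf Step 3.} We prove the convergence. Let $\nu_n$ be the restriction of $\nu$ to $(1/n,\infty)$, and define $\Phi_n$ by \eqref{Phi} with $\nu_n$ in place of $\nu$. The measure $\sum_{j\ge0}d_n^{-j-1}\bar\nu_n^{*j}$, whose first term is an atom at zero, has Laplace transform $\lambda/\Phi_n(\lambda)$. Let $W_n$ be its distribution function and put $K^n_y(t):=W_n(t)-W_n(t-y)$. Since $\Phi_n\uparrow\Phi$, we have $W_n\to W$ pointwise. Also $W_n(t)\le\lambda e^{\lambda t}/\Phi_n(\lambda)$ for every $\lambda>0$. By \eqref{kappa-ineq} below, dominated convergence and Lemma \ref{kappa},
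\[
\limsup_{n\to\infty}\int_0^\infty\!\!\int_0^\infty e^{-t}K^n_y(t)^2\,\nu_n(dy)dt
\le\lim_{n\to\infty}\Phi_n(1)\widehat{W_n^2}(1)=\hat\kappa(1).
\]
Together with pointwise convergence, this implies that
\begin{equation}\label{Kconv}
K^n_y(t)1_{\{y>1/n\}}\to K_y(t)\quad\text{in }L^2(e^{-t}dt\,\nu(dy)).
\end{equation}

The process $X_n:=Z_n/d_n$ is left-continuous and adapted. It belongs to $\Ls$, because $Z_n$ is dominated by a Yule process. Compensating \eqref{Zn} gives
\[
d_nX_n(t)-\bar\nu_n*X_n(t)=1_{(0,x]}(t)+\int_0^t\!\int_{(1/n,\infty)}\!\int_0^{X_n(s)}1_{(0,y]}(t-s)\,\tilde N(ds,dy,dz).
\]
Convolve with $dW_n$. For almost every $t$ we obtain
\[
X_n(t)=K^n_x(t)+\int_0^t\!\int_{(1/n,\infty)}\!\int_0^{X_n(s)}K^n_y(t-s)\,\tilde N(ds,dy,dz).
\]
In particular, $\E\{X_n(t)\}\le W_n(T)$ for almost every $t\le T$. By \eqref{Kconv} and the It\^o isometry, $X_n$ solves the equation of $L$ with input $K_x+e_n$, where $\|e_n\|\to0$. Lemma \ref{apriori} and Proposition \ref{stab} now give $\la|X_n-L|\ra\to0$. \qed

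\section{Appendix: proofs of Lemmas \ref{restart} and \ref{kappa}}

\pf{Proof of Lemma \ref{restart}}
Let $\Lambda(t):=b+\int_t^\infty\bar\nu(y)dy$ for $t>0$. The Laplace transforms of $\Lambda$ and $W'$ are $\phi(\lambda)/\lambda$ and $1/\phi(\lambda)$. Both functions are locally integrable and continuous on $(0,\infty)$, so
\[
W'*\Lambda(r)=1\qquad\text{for every }r>0 .
\]
Since $K_y(r)=\int_0^{r\wedge y}W'(r-h)dh$, this is \eqref{one}. The same formula for $K_y$ gives $k_r(u)=\int_0^rW'(r-h)\bar\nu(u+h)dh$. Hence
\begin{align*}
\int_0^uk_r(v)\,dv&=\int_0^rW'(r-h)[\Lambda(h)-\Lambda(h+u)]\,dh\\
&=1-\int_0^rW'(s)\Lambda(r+u-s)\,ds=\int_0^uW'(r+s)\Lambda(u-s)\,ds .
\end{align*}
The middle expression shows that $k_r$ has mass at most one. Convolving the two ends with $W'$ gives
\begin{equation}\label{kW}
k_r*W(u)=W(r+u)-W(r),\qquad u\ge0 .
\end{equation}
Differentiation gives \eqref{Wr}, and the Laplace transform of \eqref{Wr} is \eqref{khat}. By \eqref{kW},
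\[
k_r*K_y(u)=W(r+u)-W\big(r+(u-y)^+\big).
\]
This equals $K_y(r+u)$ when $y\le u$ and $K_y(r+u)-K_{y-u}(r)$ when $y>u$, which is \eqref{Kr}. \qed

\pf{Proof of Lemma \ref{kappa}}
For a smooth function $f$ on $\R$ that vanishes near $-\infty$, put
\begin{align*}
\mathcal Af(t)&:=bf'(t)+\int_0^\infty[f(t-y)-f(t)+yf'(t)]\,\nu(dy),\\
\kappa_f(t)&:=\int_0^\infty[f(t)-f(t-y)]^2\,\nu(dy).
\end{align*}
Then $\mathcal A(f^2)=2f\mathcal Af+\kappa_f$. Suppose that $f$ vanishes on $(-\infty,0]$ and that $f,f',f''$ grow more slowly than every exponential. Then $\widehat{\mathcal Af}=\Phi\hat f$. Since $W(t)\le e^{\lambda t}/\phi(\lambda)$ for all $\lambda>0$, this applies to $W*\psi$ for $\psi\in C_c^\infty(0,\infty)$. By translation invariance,
\begin{equation}\label{AW}
\mathcal A(W*\psi)=\psi,\qquad\psi\in C_c^\infty(\R).
\end{equation}

Let $\psi_j$ be a smooth probability density supported in $(0,1/j)$, and let $f_j:=W*\psi_j$. Then $0\le f_j\le W$, $f_j\to W$ on $(0,\infty)$, and
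\begin{equation}\label{mol}
\hat\kappa_{f_j}=\Phi\,\widehat{f_j^2}-2\widehat{f_j\psi_j}.
\end{equation}
By Fatou's lemma,
\begin{equation}\label{kappa-ineq}
\hat\kappa\le\Phi\,\widehat{W^2}.
\end{equation}
So far we have not used $W(0+)=0$. Hence \eqref{kappa-ineq} also holds for the functions $\Phi_n$ and $W_n$ of Section 4.

For the reverse inequality, Jensen's inequality gives $\kappa_{f_j}\le\kappa*\psi_j$, so $\hat\kappa_{f_j}\le\hat\kappa$. Moreover $\widehat{f_j\psi_j}\le W(1/j)\to0$. Letting $j\to\infty$ in \eqref{mol} shows that equality holds in \eqref{kappa-ineq}. Thus the continuous functions $\kappa*W$ and $W^2$ have the same Laplace transform, and they coincide.

It follows that
\[
\kappa*K_h(\eps)=W(\eps)^2-W(\eps-h)^2\le2W(\eps)K_h(\eps),
\]
which is the first inequality of \eqref{harnack}. Integrate it against the measure $\bar\nu(h)dh+b\delta_\infty(dh)$ and use \eqref{one} on both sides to obtain the second. \qed

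\end{document}
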